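\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Functions out of Higher Truncations into Arbitrary Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prd}[1]{\Pi_{#1}\,}
\newcommand{\sm}[1]{\Sigma\left(#1\right).\,}
\newcommand{\jdeq}{\equiv}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Mult}{\mathsf{Mult}}
\newcommand{\Map}{\operatorname{Map}}
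\newcommand{\UU}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\trunc}[2]{\lVert #2\rVert_{#1}}
\newcommand{\bproj}[1]{\lvert #1\rvert}
\newcommand{\shs}{\mathfrak s}
\newcommand{\sht}{\mathfrak t}
\newcommand{\bA}{\mathbf A}

\begin{document}

\begin{abstract}
In homotopy type theory, the universal property of the truncation $\trunc nA$ describes its functions into $n$-types.
Capriotti, Kraus and Vezzosi went one level further: a function from $A$ into an $(n+1)$-type factors through $\trunc nA$ exactly if it is null on $(n+1)$-st loop spaces.
We remove the restriction on the codomain.
For an arbitrary type, or family of types, factorisations correspond to the solutions of a system of equations, each of which quantifies over a point of $A$ and finitely many $(n+1)$-loops.
The system is defined, and the correspondence is proved, inside the theory and without Reedy limits.
For fixed numerals $n<m$, we show further that $m-n$ equations, in $1,2,\ldots,m-n$ loops, suffice for all $m$-types, that they can be written without truncations, and that none of these numbers can be lowered.
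As a sample application, we classify the set-based representations of $2$-types.
\end{abstract}

\maketitle

\section{Introduction}

A type in homotopy type theory has elements, equalities between elements, equalities between those, and so on.
The $n$-truncation $\trunc nA$ keeps this structure of a type $A$ up to level $n$ and makes it trivial above~\cite[Chap.~7.3]{HoTT}.
It comes with a map $\bproj-:A\to\trunc nA$, through which every function from $A$ to an $n$-type factors uniquely.
In practice, the codomain is often not an $n$-type: it may be a type of sets or of groupoids, or a whole universe.
A function $f:A\to B$ can then still factor, but only if it ignores the higher structure of $A$, and the proofs that it does so have to fit together.
The problem is to say which proofs and which coherences are needed.

For $n\jdeq-1$, much is known.
If $B$ is a set, it is enough that any two values of $f$ are equal~\cite{KECA}.
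Kraus~\cite{Kraus} treats general $B$ with a tower of conditions, one in each dimension.
His tower is indexed in the meta-theory, and for untruncated $B$ he has to assume Reedy limits.
He also conjectured a semi-simplicial description for general $n$, which we neither use nor discuss here.
Van Doorn~\cite{vanDoorn} obtains an internal description in terms of functions out of a sequence of higher inductive types, and a coinductive variant appears in~\cite{lenses}.
Rijke's join construction~\cite{Rijke} presents $\trunc nA$, for every $n$, as the colimit of a sequence of pushouts that are formed from the truncated path spaces of $A$.
These constructions describe functions out of $\trunc nA$ by functions out of other higher inductive types, rather than by conditions on the points and loops of $A$.

For general $n$, a condition of the latter kind was found by Capriotti, Kraus and Vezzosi~\cite{CKV}.
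If $B$ is an $(n+1)$-type, they show that $f$ factors through $\trunc nA$ if and only if it sends all $(n+1)$-loops to trivial ones.
They ask what happens for $m$-types with $m\geq n+2$, the first open case being $n\jdeq0$, $m\jdeq2$.
They also remark that they do not expect Kraus' result to have an internal version.

In this paper, we answer their question for all $n$ and $m$, including the case that $B$ is not truncated at all.
We give two answers, with different merits.
The first is a single theorem of homotopy type theory, in which $n$ and $m$ are variables and the function may be dependent.
It expresses the type of factorisations as a system of equations about tuples of $(n+1)$-loops of $A$.
For $n\jdeq-1$, it gives an internal tower of the same form as that of Kraus.
The second answer is for numerals $n$ and $m$.
It has only $m-n$ equations, the first of which is the condition of~\cite{CKV}, and these can be written in plain Martin-L\"of type theory with function extensionality.
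We then prove that the second answer is optimal, both in the number of equations and in the number of loops that each of them mentions.

\textbf{Outline.}
Section~\ref{sec:statement} contains the three theorems and some special cases.
The ``internal'' proof of the first theorem is in Section~\ref{sec:internal}, the ``cellular'' proof of the second is in Section~\ref{sec:cellular}, and the lower bound is in Section~\ref{sec:lower}.
In Section~\ref{sec:application}, we apply the case $n\jdeq0$, $m\jdeq2$ to set-based representations.
Section~\ref{sec:conclusions} compares the results and says what remains open.

\textbf{Setting.}
We work in the theory of the textbook~\cite{HoTT}, with univalent universes, inductive types and truncations.
Sections~\ref{sec:internal} and~\ref{sec:application} use no other higher inductive types, and no form of choice, excluded middle or Whitehead's principle.
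Sections~\ref{sec:cellular} and~\ref{sec:lower} prove statements \emph{about} this theory.
They take place in classical mathematics (with enough universes) and use $\infty$-toposes~\cite{HTT}.

\section{The Statement of the Theorems}\label{sec:statement}

Our notation is mostly that of~\cite{CKV}.
We write $p_*$ for transport along $p$, and we define the composition $p\cdot q$ by induction on $p$, so that $\refl\cdot q\jdeq q$.
The base point of a pointed type is called $\pt$, and we use the same name for a pointed type and its underlying type.
A function $f:A\to B$ induces maps $\ap^j_{f,a}:\Omega^j(A,a)\to\Omega^j(B,f(a))$, where $\ap^0_{f,a}$ is $f$ itself.
A \emph{tower} $S$ consists of types $S_j$ and maps $\rho_j:S_{j+1}\to S_j$ for $j:\N$.
Its limit is the ordinary type
\[
 \lim S\defeq\sm{s:\prd{j:\N}S_j}\prd{j:\N}\rho_j(s_{j+1})=s_j.
\]

Assume we are given $n\geq-1$, a type $A$, a family $P:\trunc nA\to\UU$ and a function $f:\prd{a:A}P(\bproj a)$.
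We want to understand the type of extensions of $f$,
\[
 \Ext_n(f)\defeq\sm{g:\prd{t:\trunc nA}P(t)}\prd{a:A}g(\bproj a)=f(a).
\]
If $P$ is constantly $B$, this is the type of factorisations of $f:A\to B$ through $\trunc nA$.
An \emph{equation of dimension $d\geq1$ and arity $r\geq0$} is a type of the form
\begin{equation}\label{eq:equation}
 \prd{a:A}\prd{p:(\Omega^{n+1}(A,a))^r}\ \pt=o(a,p),
 \qquad\text{where } o(a,p):\Omega^{d-1}\big(P(\bproj a),f(a)\big).
\end{equation}
The condition of~\cite{CKV} is the equation of dimension $n+2$ and arity $1$ with $o(a,p)\defeq\ap^{n+1}_{f,a}(p)$.
In a system of equations, the term $o$ of each equation may depend on the solutions of the earlier ones.
We keep track of such systems as follows.

\begin{definition}\label{def:shape}
\emph{Shapes} are generated inductively by the empty shape $\varepsilon$, the \emph{letters} $[d,r]$ for $d\geq1$ and $r\geq0$, and sequences $\langle\sigma_0,\sigma_1,\ldots\rangle$ of shapes indexed over $\N$.
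A type $E$ \emph{has shape}
\begin{itemize}
 \item $\varepsilon$ if it is contractible;
 \item $[d,r]$ if it is equivalent to an equation of dimension $d$ and arity $r$;
 \item $\langle\sigma_0,\sigma_1,\ldots\rangle$ if it is equivalent to the limit of a tower $S$ in which $S_0$ is contractible and every fibre of $\rho_j$ has shape $\sigma_j$.
\end{itemize}
\end{definition}

Nothing in this definition is truncated: to show that a type has a shape means to construct the towers, the terms $o$ and the equivalences.
We regard a finite list of letters as a shape by padding it with $\varepsilon$.
A type of such a shape is simply a nested $\Sigma$-type of finitely many equations.

Let $\sigma+[d,r]$ be the result of adding $(d,r)$ to every letter of $\sigma$.
Let $\sigma\otimes\tau$ be the result of replacing every letter $[d,r]$ of $\sigma$ by the shape $\tau+[d,r]$, and put $\tau^1\defeq\tau$ and $\tau^{j+1}\defeq\tau\otimes\tau^j$.
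We define
\[
 \shs_{-1}\defeq\langle[1,1],[2,2],[3,3],\ldots\rangle,\qquad
 \sht_n\defeq\shs_{n-1}+[1,0],\qquad
 \shs_n\defeq\langle\sht_n^1,\sht_n^2,\sht_n^3,\ldots\rangle .
\]

\begin{theorem}[Internal universal property]\label{thm:internal}
For all $n\geq-1$ and all $A$, $P$ and $f$ as above, the following hold.
\begin{enumerate}[label=(\roman*)]
 \item The type $\Ext_n(f)$ has shape $\shs_n$.
 \item The occurrences of letters in $\shs_n$ correspond to the finite, possibly empty, lists $w$ with entries in $\{1,\ldots,n+2\}$. The letter that belongs to $w$ is $[\,n+2+\mathsf{sum}(w),\ 1+\mathsf{length}(w)\,]$.
 \item If $P$ is a family of $m$-types, then $\Ext_n(f)$ has the finite shape which lists the letters of $\shs_n$ of dimension at most $m+1$.
\end{enumerate}
\end{theorem}

Since $\prd{t}P(t)$ is equivalent to $\sm f\Ext_n(f)$, this is an induction principle for $\trunc nA$ without any hypothesis on $P$.
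If the truncation levels are fixed externally, the system can be made much shorter.

\begin{theorem}[Short universal property]\label{thm:short}
Let $n\geq-1$ be a numeral.
In Martin-L\"of type theory with $\mathbf 1$, $\Sigma$, $\Pi$, identity types and function extensionality, there are terms $o_1,o_2,\ldots$, depending on types $A$, $B$ and on $f:A\to B$, which define types $C_0(f)\defeq\mathbf 1$ and
\begin{gather*}
 C_k(f)\defeq\sm{c:C_{k-1}(f)}\prd{a:A}\prd{p:(\Omega^{n+1}(A,a))^k}\ \pt=o_k(c,a,p),\\
 \text{where } o_k(c,a,p):\Omega^{n+k}(B,f(a))\text{ and }o_1(c,a,p)\jdeq\ap^{n+1}_{f,a}(p),
\end{gather*}
with the following property.
For each numeral $k$, homotopy type theory proves that $\Ext_n(f)\simeq C_k(f)$ whenever $B$ is an $(n+k)$-type.
\end{theorem}

The $k$-th of these equations has dimension $n+1+k$ and arity $k$.
Such an equation cannot be avoided, even if one only asks for a sufficient condition.

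\begin{theorem}[Optimality]\label{thm:lower}
Let $n\geq-1$ and $k\geq1$ be numerals, and let $\sigma$ be a closed shape which provably has no letter $[n+1+k,r]$ with $r\geq k$.
Then no term of homotopy type theory assigns, to every type $A$, every $(n+k)$-type $B$ and every $f:A\to B$, a type $E$ of shape $\sigma$ together with a function $E\to\Ext_n(f)$.
\end{theorem}

A system which works for all $m$-types must therefore contain $m-n$ different equations of arities at least $1,2,\ldots,m-n$, and no finite system works for all types.
Two special cases can be spelled out for a variable $n\geq0$ and a function $f:A\to B$ into an $m$-type.
We prove them at the end of Section~\ref{sec:internal}.

\textbf{The case $m\leq2n+2$.}
In this range, all the conditions are conditions on the action of $f$ on paths.

\begin{corollary}\label{cor:stable}
If $B$ is a $(2n+2)$-type, then
\[
 \Ext_n(f)\ \simeq\ \prd{a,x:A}\Ext_{n-1}\big(\ap_f:(a=x)\to(f(a)=f(x))\big).
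\]
\end{corollary}

\textbf{The case $m\jdeq n+2$.}
For $p:a=x$, $q:x=x$ and $w:\refl=\ap_f(q)$, define $p\triangleright w:\ap_f(p)=\ap_f(p\cdot q)$ by path induction, with $\refl\triangleright w\defeq w$.
Put
\begin{align*}
 \Mult_0(f,a)&\defeq\sm{c:\prd{p:a=a}\refl=\ap_f(p)}\prd{p,q:a=a}\ c(p)\cdot(p\triangleright c(q))=c(p\cdot q),\\
 \Mult_{n+1}(f,a)&\defeq\Mult_n(\ap^1_{f,a},\refl).
\end{align*}
An element of $\Mult_n(f,a)$ is thus a proof that $\ap^{n+1}_{f,a}$ is null which respects the composition of $(n+1)$-loops.
The need for a condition of this kind is pointed out in~\cite[Sec.~6]{CKV}, and a similar one governs the delooping of maps~\cite{Warn}.

\begin{corollary}\label{cor:mult}
If $B$ is an $(n+2)$-type, then $\Ext_n(f)\simeq\prd{a:A}\Mult_n(f,a)$.
\end{corollary}

If $B$ is an $(n+1)$-type, the second component of $\Mult_n(f,a)$ is contractible, and we recover the main theorem of~\cite{CKV}.

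\section{The ``Internal'' Proof}\label{sec:internal}

We will never write down the boundary of a higher coherence cell.
Instead, we describe a step which turns an extension problem, together with a partial solution, into another extension problem of the same sort.
This step can be iterated by ordinary recursion on $\N$.

We begin with some closure properties of shapes.
A \emph{frame} $(I,L,Q)$ consists of a type $I$ and, for each $i:I$, a type $L(i)$ and a pointed type $Q(i)$.
Equations and shapes make sense over any frame: in~\eqref{eq:equation}, replace $A$, $\Omega^{n+1}(A,a)$ and $(P(\bproj a),f(a))$ by $I$, $L(i)$ and $Q(i)$.
We call the original triple the \emph{frame of $f$}.
If $I$ is the unit type, we just write $(L,Q)$.

\begin{lemma}\label{lem:closure}\leavevmode
\begin{enumerate}[label=(\roman*)]
 \item If $E(x)$ has shape $\sigma$ over $(I_x,L_x,Q_x)$ for each $x:X$, then $\prd{x:X}E(x)$ has shape $\sigma$ over the combined frame with index type $\sm{x:X}I_x$.
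 \item If $E$ has shape $\sigma$ and $e,e':E$, then $e=e'$ has shape $\sigma+[1,0]$ over the same frame.
 \item A type of shape $\sigma$ over $(I,L,\Omega Q)$ has shape $\sigma+[1,0]$ over $(I,L,Q)$. A type of shape $\sigma$ over $(\sm{i:I}L(i)^r,L\circ\pi_1,Q\circ\pi_1)$ has shape $\sigma+[0,r]$ over $(I,L,Q)$.
 \item If a pointed type $Q'$ has shape $\tau$ over $(L,Q)$, and $E$ has shape $\sigma$ over $(L,Q')$, then $E$ has shape $\sigma\otimes\tau$ over $(L,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is proved by induction on $\sigma$, and the case of $\varepsilon$ is always trivial.

(i) For a letter, this is currying.
For a sequence, a product of limits is the limit of the products, and a fibre of a product of maps is a product of fibres.

(ii) For a letter, $e=e'$ is equivalent to $\prd{i,p}\refl=e'(i,p)\cdot e(i,p)^{-1}$, where the right-hand side is an element of $\Omega^dQ(i)$.
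For a sequence, let $e\jdeq(s,\theta)$ and $e'\jdeq(s',\theta')$ be elements of $\lim S$.
By the description of paths in $\Sigma$- and $\Pi$-types, $e=e'$ is the limit of the types $s_j=s'_j$ along the maps $\gamma\mapsto\theta_j^{-1}\cdot\ap_{\rho_j}(\gamma)\cdot\theta'_j$.
The type $s_0=s'_0$ is contractible.
By~\cite[Lem.~4.2.5]{HoTT}, the fibre over $q:s_j=s'_j$ is the identity type of $(s_{j+1},\theta_j\cdot q)$ and $(s'_{j+1},\theta'_j)$ in the fibre of $\rho_j$ over $s'_j$.
The induction hypothesis applies to it.

(iii) For a letter, use $\Omega^{d-1}\Omega Q\simeq\Omega^dQ$ and $L^r\times L^{r'}\simeq L^{r+r'}$.
For a sequence, keep the tower.

(iv) For a sequence, keep the tower.
For a letter, let $E$ be $\prd{p:L^r}\pt=o(p)$ with $o(p):\Omega^{d-1}Q'$.
The type $\pt=o(p)$ arises from $Q'$ by passing to an identity type $d$ times, so it has shape $\tau+[d,0]$ by (ii).
By (i) and (iii), $E$ has shape $\tau+[d,r]$.
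\end{proof}

Next, fix a type $T$ and a family $F:T\to\UU$.
We write $\Gamma X$ for $\prd{t:T}X(t)$.
A \emph{split map} $u:X\to Y$ consists of families $X$ and $Y$ over $T$, maps $u_t:X(t)\to Y(t)$ and, for each $t$ and each $z:F(t)$, a retraction
\[
 r_z:Y(t)\to X(t),\qquad h_z:\prd{x:X(t)}r_z(u_t(x))=x.
\]
For $y:\Gamma Y$, let $X^y(t)\defeq\sm{x:X(t)}u_t(x)=y(t)$.
A \emph{rule} assigns to every split map $u$ and every $y:\Gamma Y$ a split map $u^y$ with domain $X^y$.

Given a rule and a split map $u:X\to Y$, we define by simultaneous recursion types $S_j$ and split maps $u_s:X_s\to Y_s$ for $s:S_j$:
\[
 S_0\defeq\mathbf 1,\qquad u_\star\defeq u,\qquad
 S_{j+1}\defeq\sm{s:S_j}\Gamma Y_s,\qquad u_{(s,y)}\defeq(u_s)^y .
\]
The first projections make $S$ a tower, and the fibre over $s:S_j$ is $\Gamma Y_s$.

\begin{lemma}\label{lem:resolution}
There is a canonical map $\Gamma X\to\lim S$.
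It is an equivalence if every $F(t)$ is merely inhabited.
\end{lemma}

\begin{proof}
Let $E_j\defeq\sm{s:S_j}\Gamma X_s$, and map $E_{j+1}$ to $E_j$ by $((s,y),g)\mapsto(s,\pi_1\circ g)$.
These maps are equivalences, since $y(t)$ and the second component of $g(t)$ form a singleton.
Hence $\lim E\simeq E_0\simeq\Gamma X$, and the canonical map is the projection $\lim E\to\lim S$.

By the distributivity of $\Pi$ over $\Sigma$, the fibre of this projection over $(s,\theta)$ is
\[
 \prd{t:T}\lim\nolimits_j X_{s_j}(t),
\]
where the $j$-th map of the inner tower is $\pi_1$ followed by transport along $\theta_j$.
We claim that each inner limit is contractible.
This is a proposition, so we may assume $z:F(t)$.
For any split map and any $y$, the projection $X^y(t)\to X(t)$ is then constant with value $r_z(y(t))$, because an element $(x,w)$ gives $x=r_z(u_t(x))=r_z(y(t))$.
Thus each map of the inner tower is equal to a constant map, with value $x_j:X_{s_j}(t)$ say.
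The limit of such a tower is $\prd j\sm{x:X_{s_j}(t)}x_j=x$, a product of singletons.
\end{proof}

We use two rules.

\textbf{The join rule.}
Every family $X$ has a split map $\const_X:X(t)\to(F(t)\to X(t))$, where $r_z$ is evaluation at $z$.
We let $u^y$ be $\const_{X^y}$.
This rule is Rijke's join construction~\cite{Rijke}, seen from the side of the codomain.

\textbf{The retraction rule.}
We omit $t$ from the notation.
For $(x,w):X^y$ and $z:F$, let $\gamma_z(x,w)\defeq\ap_{r_z}(w)^{-1}\cdot h_z(x)$, which is a path $r_z(y)=x$.
Define
\[
 u^y:X^y\to\prd{z:F}u(r_z(y))=y,\qquad
 u^y(x,w)(z)\defeq\ap_u(\gamma_z(x,w))\cdot w .
\]
The retraction at $z$ sends $c$ to $(r_z(y),c(z))$.
It sends $u^y(x,w)$ to the pair $(r_z(y),\ap_u(\gamma_z(x,w))\cdot w)$, and the path $\gamma_z(x,w)$ identifies this pair with $(x,w)$ by~\cite[Lem.~4.2.5]{HoTT}.
So $u^y$ is again a split map.

\medskip
From now on, let $T\defeq\trunc nA$ and $F(t)\defeq\sm{x:A}t=\bproj x$.
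Each $F(t)$ is merely inhabited.
For any family $X$ over $T$, path induction gives an equivalence
\begin{equation}\label{eq:sections}
 \prd{x:A}X(\bproj x)\ \simeq\ \prd{t:T}(F(t)\to X(t)),\qquad
 g\mapsto\hat g,\quad \hat g(t,(x,q))\defeq(q^{-1})_*\,g(x).
\end{equation}
We write $X^g$ for the fibre of $\const_X$ over $\hat g$, so that
\begin{equation}\label{eq:fibre}
 X^g(t)\ \simeq\ \sm{b:X(t)}\prd{x:A}\prd{q:t=\bproj x}q_*b=g(x).
\end{equation}
By distributivity and path induction, we get $\Gamma P^f\simeq\Ext_n(f)$.

\begin{lemma}\label{lem:base}
The type $\Ext_{-1}(f)$ has shape $\shs_{-1}$.
\end{lemma}

\begin{proof}
Here $T$ is a proposition, so the projection $F(t)\to A$ is an equivalence.
Moreover, $\Omega^{n+1}(A,a)$ is $A$.
We apply Lemma~\ref{lem:resolution} with the retraction rule, starting from the split map $(\const_P)^{\hat f}$ with domain $P^f$ that this rule produces.
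This gives $\Ext_{-1}(f)\simeq\lim S$.

We show by induction on $j$ that $Y_s(t)$ has shape $[j+1,j+1]$ over the frame of $f$, for all $s:S_j$ and $t:T$.
First, $Y_\star(t)$ is equivalent to $\prd{z,z':F(t)}\hat f(t,z)=\hat f(t,z')$.
For $z\jdeq(a,q)$, transport along $q$ identifies $(P(t),\hat f(t,z))$ with $(P(\bproj a),f(a))$, so this type has shape $[1,1]$.
Next, $Y_{(s,y)}(t)$ is a product, indexed over $F(t)\simeq A$, of identity types of $Y_s(t)$.
By Lemma~\ref{lem:closure}(i)--(iii), dimension and arity both increase by one.

Finally, $\Gamma Y_s$ has the same shape as the types $Y_s(t)$, by Lemma~\ref{lem:closure}(i) and because $T\times A\simeq A$.
\end{proof}

\begin{remark}\label{rem:kraus}
For $f:A\to B$, the same tower can be defined without truncations.
Take $T\defeq\mathbf1$ and $F\defeq A$, and start from the split map $(\const_B)^f$ with domain $X\simeq\sm{b:B}\prd{x:A}b=f(x)$.
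The fibres of the tower have the same shapes as before.
Each $S_j$ is a nested $\Sigma$-type of products over $A$.
Hence each $S_j$, and therefore $\lim S$, is modal for the open modality $\trunc{-1}A\to(-)$, see~\cite{RSS}.
By Lemma~\ref{lem:resolution}, the map $X\to\lim S$ is an equivalence under the assumption $\trunc{-1}A$.
It follows that $\lim S\simeq(\trunc{-1}A\to X)\simeq\Ext_{-1}(f)$.

Unfolding the rule, the first stage asks for $c:\prd{a,x}f(a)=f(x)$, and the second for a proof of $\prd{a,x,x'}c(a,x)^{-1}\cdot c(a,x')=c(x,x')$.
These are the first two conditions of~\cite{Kraus}.
\end{remark}

Now let $n\geq0$.
As in~\cite{CKV}, the induction on $n$ passes to path spaces.
By \cite[Thm.~7.3.12]{HoTT}, there are equivalences $\kappa:\trunc{n-1}{a=x}\simeq(\bproj a=\bproj x)$ with $\kappa(\bproj\refl)\jdeq\refl$.
For $a,x:A$, consider the family $P_{a,x}(q)\defeq(\kappa(q)_*f(a)=f(x))$ over $\trunc{n-1}{a=x}$.
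Define
\[
 f_{a,x}:\prd{p:a=x}P_{a,x}(\bproj p)
\]
by path induction, with $f_{a,a}(\refl)\defeq\refl$.
If $P$ is constant, then $f_{a,x}$ is $\ap_f$, up to the canonical equivalence $P_{a,x}(q)\simeq(f(a)=f(x))$.

\begin{lemma}\label{lem:paths}
For every $a:A$, we have $P^f(\bproj a)\simeq\prd{x:A}\Ext_{n-1}(f_{a,x})$.
\end{lemma}

\begin{proof}
Write $H(b)\defeq\prd{x:A}\prd{q:\bproj a=\bproj x}q_*b=f(x)$.
Starting from~\eqref{eq:fibre}, we calculate:
\begin{align*}
 P^f(\bproj a)
 &\simeq\sm{b:P(\bproj a)}H(b)\\
 \intertext{(by adding a singleton)}
 &\simeq\sm{b:P(\bproj a)}\sm{g:H(b)}\sm{w:b=f(a)}\ g(a,\refl)=w\\
 \intertext{(by removing the singleton formed by $b$ and $w$)}
 &\simeq\sm{g:H(f(a))}\ g(a,\refl)=\refl\\
 \intertext{(by path induction, read backwards)}
 &\simeq\sm{g:H(f(a))}\prd{x:A}\prd{p:a=x}\ g(x,\kappa(\bproj p))=f_{a,x}(p)\\
 \intertext{(by distributivity, and as $\kappa$ is an equivalence)}
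 &\simeq\prd{x:A}\Ext_{n-1}(f_{a,x}).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:internal}]
(i) We do induction on $n$, for all $A$, $P$ and $f$ at once.
The base case is Lemma~\ref{lem:base}, so let $n\geq0$ and write $L_a\defeq\Omega^{n+1}(A,a)$.

By Lemma~\ref{lem:paths}, the induction hypothesis and Lemma~\ref{lem:closure}(i), the type $P^f(\bproj a)$ has shape $\shs_{n-1}$ over a frame with index type $\sm{x:A}a=x$.
This index type is contractible, and at its centre $(a,\refl)$ the frame is $(L_a,\Omega(P(\bproj a),f(a)))$.
As $P$ and $f$ are arbitrary, Lemma~\ref{lem:closure}(iii) shows, for every family $X$ over $T$ and every $g:\prd{x:A}X(\bproj x)$, that
\begin{equation}\label{eq:step}
 X^g(\bproj a)\text{ has shape }\sht_n\text{ over }\big(L_a,(X(\bproj a),g(a))\big).
\end{equation}

We apply Lemma~\ref{lem:resolution} with the join rule, starting from $\const_{P^f}$, and get $\Ext_n(f)\simeq\lim S$.
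We claim that, for $s:S_j$, the type $X_s(\bproj a)$ has shape $\sht_n^{j+1}$ over $(L_a,(P(\bproj a),f(a)))$.
For $j\jdeq0$, this is~\eqref{eq:step}.
For $(s,y):S_{j+1}$, we may assume by~\eqref{eq:sections} that $y$ is $\hat g$, so that $X_{(s,y)}$ is $(X_s)^g$.
Then~\eqref{eq:step}, the claim for $s$ and Lemma~\ref{lem:closure}(iv) give the shape $\sht_n\otimes\sht_n^{j+1}$, as required.

The fibre of the tower over $s:S_j$ is $\Gamma Y_s\simeq\prd{a:A}X_s(\bproj a)$.
By the claim and Lemma~\ref{lem:closure}(i), it has shape $\sht_n^{j+1}$ over the frame of $f$.

(ii) For $n\jdeq-1$, the letter $[r,r]$ belongs to the list of $r-1$ ones.
For $n\geq0$, an occurrence in $\shs_n$ is given by a number $j\geq1$ and a $j$-tuple of occurrences in $\shs_{n-1}$.
By induction, these are lists $w_1,\ldots,w_j$ with entries at most $n+1$, and the letter is
\[
 \Big[\ j(n+2)+\sum\nolimits_i\mathsf{sum}(w_i),\ \ j+\sum\nolimits_i\mathsf{length}(w_i)\ \Big].
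\]
Concatenate the $w_i$, with an entry $n+2$ between any two consecutive ones.
Every list $w$ with entries in $\{1,\ldots,n+2\}$ arises exactly once in this way, and the letter has the stated form.

(iii) If $P$ is a family of $m$-types, every equation of dimension at least $m+2$ is contractible.
By induction on shapes, so is every type whose shape has only letters of such dimensions.
Call a shape \emph{graded} if, for each sequence $\langle\sigma_0,\sigma_1,\ldots\rangle$ in it, all letters of $\sigma_j$ have dimension greater than $j$.
The operations $+$ and $\otimes$ preserve this property, and the letters of $\sht_n^j$ have dimension at least $j$, so $\shs_n$ is graded.
In a tower that belongs to a graded sequence, $\rho_j$ is an equivalence for $j>m$.
Its limit is thus a finite nested $\Sigma$-type whose components have shapes $\sigma_0,\ldots,\sigma_m$.
The statement follows by induction on the graded shape.
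\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
For $j\geq2$, the letters of $\sht_n^j$ have dimension at least $2n+4$.
For the tower in the proof above, this gives $\lim S\simeq S_1\simeq\prd{a:A}P^f(\bproj a)$, and we apply Lemma~\ref{lem:paths}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Since $n+2\leq2n+2$, Corollary~\ref{cor:stable} applies.
For $n\geq1$, it combines with the induction hypothesis to give $\prd{a,x:A}\prd{p:a=x}\Mult_{n-1}(\ap_f,p)$, which is $\prd{a:A}\Mult_n(f,a)$ by path induction.

For $n\jdeq0$, the types $f(a)=f(x)$ are $1$-types.
By Remark~\ref{rem:kraus}, $\Ext_0(f)$ is therefore the type of families $e(p,q):\ap_f(p)=\ap_f(q)$, for all parallel paths $p$ and $q$, together with proofs of $e(p_0,p)\cdot e(p,s)=e(p_0,s)$ for all parallel $p_0$, $p$ and $s$.
By path induction, to give $e$ is to give $c(q)\defeq e(\refl,q)$ for all loops $q$, and the second component becomes $\prd{a:A}\prd{p,s:a=a}c(p)\cdot e(p,s)=c(s)$.
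As $q\mapsto p\cdot q$ is an equivalence, we may replace $s$ by $p\cdot q$.
It remains to note that $e(p,p\cdot q)=p\triangleright c(q)$ for all $p:a=x$ and $q:x=x$, by path induction on $p$.
\end{proof}

\section{The ``Cellular'' Proof}\label{sec:cellular}

For $n\jdeq-1$, Theorem~\ref{thm:short} follows from Remark~\ref{rem:kraus}.
For $n\geq0$, we have to sort the equations by dimension and merge those of equal dimension.
We do this for the cells that represent the equations, in the case of a generic type, and then transfer the result to the syntax.
As in type theory, a map is called $j$-connected if its fibres are.
Such maps are closed under pushouts and transfinite composition.

Let $A$ be an object of an $\infty$-topos.
We regard $L\coloneqq A^{S^{n+1}}$ as a pointed object of the slice over $A$, so that its fibre at $a$ is $\Omega^{n+1}(A,a)$.
Products, joins, wedges, smash products and suspensions are formed in this slice, and $\Sigma^j$ denotes suspension.
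Given a pointed object $Z$ of the slice and a map $Z\to X$ under $A$, \emph{attaching a cone on $Z$} means forming the pushout $X\sqcup_ZA$.
A \emph{$[d,r]$-cell} is a cone on
\[
 D(d,r)\coloneqq\Sigma^{d-1}L^{\wedge r}.
\]
The projection $D(d,r)\to A$ is $(d-2)$-connected, and hence so is the attachment of a $[d,r]$-cell.

\begin{lemma}\label{lem:cells}
For $n\geq-1$, the map $A\to\trunc nA$ is a transfinite composite of cell attachments, with one $[d,r]$-cell for each occurrence of $[d,r]$ in $\shs_n$.
\end{lemma}

\begin{proof}
Call a pointed object $Z$ of the slice a \emph{complex} if it is built from the point by a transfinite sequence $(Z_\alpha)$ of cell attachments along pointed maps.
If $Z_{\alpha+1}$ arises from $Z_\alpha$ by attaching a $[d,r]$-cell, then $Z_{\alpha+1}/Z_\alpha\simeq D(d+1,r)$, and $X\sqcup_{Z_{\alpha+1}}A$ arises from $X\sqcup_{Z_\alpha}A$ by attaching a cone on this quotient.
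So attaching a cone on a complex amounts to attaching its cells with their dimensions raised by one.
Smash products preserve colimits in each variable.
Hence $\Sigma^1Z$ is a complex whose cells have their dimensions raised by one.
If $Z'$ is a second complex, then $Z_{\alpha+1}\wedge Z'$ arises from $Z_\alpha\wedge Z'$ by attaching a cone on the complex $D(d,r)\wedge Z'$.
Thus $Z\wedge Z'$ is a complex with a $[d+d',r+r']$-cell for each pair of a $[d,r]$-cell and a $[d',r']$-cell.

Let $T\coloneqq\trunc nA$, and let $F\coloneqq A\times_TA$, viewed over the first factor and pointed by the diagonal.
By the join construction~\cite{Rijke}, $T$ is the colimit of the sequence given by $J_1\coloneqq A$ and $J_{j+1}\coloneqq J_j\sqcup_{A\times_TJ_j}A$.
Since colimits are stable under pullback, $A\times_TJ_j$ is the $j$-fold join of $F$.
Pointed by means of $J_1\to J_j$, it is $\Sigma^{j-1}F^{\wedge j}$, and $J_{j+1}$ arises from $J_j$ by attaching a cone on it.

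If $n=-1$, then $F=L$, and this cone is a $[j,j]$-cell.
If $n\geq0$, we apply the induction hypothesis to the diagonal of $A$, as an object of the slice over $A\times A$.
Its $(n-1)$-truncation is $F$, and its object of $n$-loops is $A^{S^{n+1}}=L$.
After composing with the first projection $A\times A\to A$, we see that $F$ is a complex whose cells are listed by $\shs_{n-1}$.
By the first paragraph, the cells of $J_j\to J_{j+1}$ are listed by $\sht_n^j$.
\end{proof}

For the rest of the section, let $n\geq0$.
Let $\mathcal F$ be the $\infty$-topos of functors from finite spaces to spaces, which we identify with the endofunctors of spaces that preserve filtered colimits.
Colimits, finite limits and truncations in $\mathcal F$ are pointwise.
The role of $A$ is now played by the identity functor $\bA$.

If $K_r$ is the wedge of $r$ copies of $S^{n+1}$, then $L^r$ is the corepresentable functor $\Map(K_r,-)$.
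Put
\[
 U(d,r)\coloneqq\Sigma^{d-1}(L^r)_+=\bA\sqcup_{L^r}(S^{d-1}\times L^r).
\]
By the Yoneda lemma, the space of maps $U(d,r)\to X$ under $\bA$ is $\Omega^{d-1}X(K_r)$.
Maps out of $U(d,r)$ therefore lift along $(d-2)$-connected maps under $\bA$.
For $d\geq2$, the usual splitting $\Sigma^1(L_+)\simeq\Sigma^1(S^0\vee L)$, applied to each factor of $(L^k)_+\simeq(L_+)^{\wedge k}$, gives
\begin{equation}\label{eq:split}
 U(d,k)\ \simeq\ \bigvee_{r=0}^k\ \bigvee_{\binom kr}D(d,r).
\end{equation}
In particular, $D(d,r)$ is a retract of $U(d,r)$ and has the same lifting property.
Working with corepresentables in this way is an unstable form of the idea behind the Breen--Deligne resolution~\cite[Lecture~IV]{Scholze}.

\begin{lemma}\label{lem:merged}
Write $d_k\coloneqq n+1+k$.
There is a sequence $\bA=X_0\to X_1\to\cdots$ in $\mathcal F$ such that $X_k$ arises from $X_{k-1}$ by attaching a single cone on $U(d_k,k)$, and such that each $X_k$ has an $(n+k)$-connected map to $\trunc n\bA$ under $\bA$.
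The first attaching map can be taken to correspond to the identity of $S^{n+1}$.
\end{lemma}

\begin{proof}
\emph{Sorting.}
Let $(Z_\alpha)$ be the transfinite sequence of Lemma~\ref{lem:cells}.
All of its cells have dimension at least $d_1\geq2$.
By recursion on $\alpha$, we construct sequences $\bA=Y^0_\alpha\to Y^1_\alpha\to\cdots$ with colimit $Z_\alpha$, such that $Y^k_\alpha$ arises from $Y^{k-1}_\alpha$ by simultaneously attaching the cells of $Z_\alpha$ that have dimension $d_k$.
Suppose that the next cell has dimension $d_k$.
The map $Y^{k-1}_\alpha\to Z_\alpha$ is $(d_k-2)$-connected, so the attaching map lifts to $Y^{k-1}_\alpha$.
We attach the cell along this lift to all $Y^j_\alpha$ with $j\geq k$.
At limit ordinals, we take colimits.
In the end, we obtain a sequence $(Y^k)$ with colimit $\trunc n\bA$, and the map $Y^k\to\trunc n\bA$ is $(n+k)$-connected since the remaining cells have dimension at least $n+k+2$.

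\emph{Counting.}
Let $N_{k,r}$ be the number of $[d_k,r]$-cells.
By Theorem~\ref{thm:internal}(ii), these cells correspond to certain lists of $r-1$ positive numbers with sum $k-1$.
Such a list is determined by its set of partial sums, so $N_{k,r}\leq\binom{k-1}{r-1}$.
Define $\nu_{0,r}\coloneqq0$ and
\[
 \nu_{k,r}\coloneqq\tbinom kr-N_{k,r}-\nu_{k-1,r}.
\]
Pascal's rule shows by induction on $k$ that $0\leq\nu_{k,r}\leq\binom kr$.

\emph{Merging.}
Let $X_k$ be the coproduct under $\bA$ of $Y^k$ and, for each $r$, of $\nu_{k,r}$ extra copies of $D(d_k+1,r)$.
Collapsing the extra copies is an $(n+k)$-connected map $X_k\to Y^k$, which gives the required map to $\trunc n\bA$.
We can obtain $X_k$ from $X_{k-1}$ by simultaneously attaching three kinds of $[d_k,r]$-cells, for each $r$:
\begin{itemize}
 \item the $N_{k,r}$ cells of $Y^k$;
 \item $\nu_{k-1,r}$ cells along the inclusions of the extra copies of $D(d_k,r)$, which removes these copies;
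 \item $\nu_{k,r}$ cells along the trivial map, which creates the new extra copies.
\end{itemize}
These are $\binom kr$ cells for each $r$.
By~\eqref{eq:split}, they form a single cone on $U(d_k,k)$.

The first attaching map is given by an integer $q\in\pi_{n+1}(S^{n+1})$, and it sends an $(n+1)$-loop to its $q$-th power.
At the space $Z=K(\mathbb Z/q,n+1)$ it is trivial, so $Z$ is a retract of $X_1(Z)$.
The latter space is $(n+1)$-connected, hence $q=\pm1$.
After a reflection of the sphere, $q=1$.
\end{proof}

To return to type theory, we use the following result of Kapulkin~\cite{Kapulkin} (see also~\cite[Sec.~7.5--7.6]{Cisinski}).
For a type theory with $\mathbf1$, $\Sigma$, $\Pi$, identity types and function extensionality, the $\infty$-category that one obtains from the category of contexts by inverting the provable equivalences is locally cartesian closed.
Its slices, pullbacks and dependent products are computed by context extensions, homotopy pullbacks and $\Pi$-types.
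Every morphism between two types over a context is represented by a term, and it is invertible exactly if that term is provably an equivalence.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
\emph{The terms.}
Let $\mathcal C_0$ be the $\infty$-category of the theory just mentioned, extended with two type constants $A$ and $B$.
Let $\mathcal F_0\subseteq\mathcal F$ be the closure of the corepresentables under finite colimits.
By~\cite[Prop.~5.3.6.2]{HTT}, there is an essentially unique functor $R:\mathcal F_0^{\mathrm{op}}\to\mathcal C_0$ which turns finite colimits into limits and extends $\Map(K,-)\mapsto(A^K\to B)$.
We have $R(\bA)=(A\to B)$ and $A^{K_k}\simeq\sm{a:A}(\Omega^{n+1}(A,a))^k$, and therefore
\[
 R(U(d_k,k))\ \simeq\ \sm{f:A\to B}\prd{a:A}\prd{p:(\Omega^{n+1}(A,a))^k}\Omega^{n+k}(B,f(a)).
\]
The projection $U(d_k,k)\to\bA$ induces the section with constant value $\pt$.

Assume that $R(X_{k-1})\simeq\sm fC_{k-1}(f)$ over $A\to B$.
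The attaching map induces a morphism $R(X_{k-1})\to R(U(d_k,k))$ over $A\to B$, and we let $o_k$ be a term that represents it.
For $k=1$, we can take $\ap^{n+1}_{f,a}$.
Since $R(X_k)$ is the pullback of this morphism and the constant section, we get $R(X_k)\simeq\sm fC_k(f)$ over $A\to B$.

\emph{The comparison map.}
Fix $k$.
Let $\mathcal C$ be the $\infty$-category of homotopy type theory with constants for $A$, for $B$, and for a proof that $B$ is an $(n+k)$-type.
The functor $\mathcal C_0\to\mathcal C$ preserves finite limits and exponentials, and so does the Yoneda embedding $y$ of $\mathcal C$ into presheaves of spaces.
For $X\in\mathcal F_0$, it follows that $yR(X)\simeq(yB)^{X\circ yA}$, naturally in $X$: both sides agree on corepresentables and turn finite colimits into limits.
Under $yA$, we have maps of presheaves
\begin{equation}\label{eq:compare}
 X_k\circ yA\ \longrightarrow\ \trunc n{yA}\ \longrightarrow\ y\trunc nA,
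\end{equation}
where the middle truncation is pointwise.
It suffices to show that $(yB)^{(-)}$ inverts both maps.
Indeed, as $y$ is fully faithful, we then get a provable equivalence $(\trunc nA\to B)\simeq\sm fC_k(f)$ over $A\to B$, and we can pass to the fibres over $f$.
The first map in~\eqref{eq:compare} is inverted because it is $(n+k)$-connected and $yB$ is $(n+k)$-truncated.

\emph{The second map.}
Say that a sieve in $\mathcal C$ covers if it contains a provably surjective map.
This is a Grothendieck topology, since such maps include the identities and are closed under pullback and composition.

We claim that $yB$ is a sheaf.
It is enough to consider the sieve $S$ on a context $\Delta$ that is generated by a type $W$ over $\Delta$ with a proof of $\trunc{-1}W$.
In this context, we have $B\simeq\sm{g:W\to B}\Ext_{-1}(g)$.
By Theorem~\ref{thm:internal}(iii), this is a finite nested $\Sigma$-type of products over $W$.
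Call a presheaf $Z$ over $y\Delta$ \emph{$S$-null} if $Z\to Z^S$ is invertible.
Every dependent product over $yW$ is $S$-null, because $S\times_{y\Delta}yW\simeq yW$, and $S$-null objects are closed under dependent sums~\cite{RSS}.
As $y$ preserves dependent sums and products, $y\Delta\times yB$ is $S$-null.
Taking sections over $y\Delta$ gives the sheaf condition for $S$.

It remains to show that the second map in~\eqref{eq:compare} becomes invertible after sheafification.
The map $A\to\trunc nA$ is provably $n$-connected, so this map and its first $n+1$ iterated diagonals are provably surjective.
The sheafified Yoneda embedding preserves finite limits and sends provable surjections to effective epimorphisms.
By~\cite[Prop.~6.5.1.18]{HTT}, it thus sends $A\to\trunc nA$ to an $n$-connected map with $n$-truncated codomain, that is, to an $n$-truncation.
Sheafification commutes with truncation~\cite[Prop.~5.5.6.28]{HTT}, which completes the proof.
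\end{proof}

\section{The Lower Bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} in a model where every equation has a solution, unless it has the critical dimension and at least $k$ loops.
Let $V\coloneqq\mathbb F_2^k$, with basis $e_1,\ldots,e_k$.
Let $\mathcal E$ be the $\infty$-topos of covariant functors from the poset of subspaces of $V$ to spaces.
It is a model of our theory~\cite{Shulman15,Shulman19,LS}.

Let $G$ be the abelian group object of $\mathcal E$ given by $G(W)\coloneqq W$.
Write $\langle v\rangle$ for the span of a tuple $v\in V^r$.
The object $G^r$ is the coproduct, over all such tuples, of the functors corepresented by $\langle v\rangle$.
For every object $Z$, we therefore have
\begin{equation}\label{eq:projective}
 \Map(G^r,Z)\ \simeq\ \prod\nolimits_{v\in V^r}Z(\langle v\rangle).
\end{equation}
For $1\leq j\leq k$, let $W_j\coloneqq\langle e_1,\ldots,e_j\rangle$, and let $M_j$ be the abelian group object with value $\mathbb F_2$ at $W_j$ and value $0$ elsewhere.
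The following class is modelled on the invariants that are attached to a flag in scissors congruence~\cite{Dupont} and in Lusztig's work on the discrete series~\cite{Lusztig}.

\begin{lemma}\label{lem:class}
For every $i\geq1$, there is a pointed map $\phi:K(G,i)\to K(M_k,i+k-1)$ in $\mathcal E$ which is not homotopic to the constant map.
\end{lemma}

\begin{proof}
For $j<k$, let $N_j$ have value $\mathbb F_2$ at $W_j$ and at $W_{j+1}$, with the identity between them, and value $0$ elsewhere.
There are short exact sequences $0\to M_{j+1}\to N_j\to M_j\to0$.
There is also a homomorphism $G\to M_1$ which is an isomorphism at $W_1$.
Let $\phi$ be the induced map $K(G,i)\to K(M_1,i)$, followed by the $k-1$ connecting maps.

A null-homotopy of a pointed map can be made pointed by composing it with a loop, and the loop of $\phi$ is the corresponding map for $i-1$.
So we may assume $i=1$.
The object $K(G,1)$ is the realisation of the bar construction $G^\bullet$.
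By~\eqref{eq:projective}, its cohomology with coefficients in an abelian group object $M$ is computed by the complex $C^j(M)\coloneqq\prod_{v\in V^j}M(\langle v\rangle)$ with the bar differential $\delta$.

The first map is represented by a cocycle $\alpha_1\in C^1(M_1)$ with $\alpha_1(e_1)=1$.
As $j$ vectors cannot span $W_{j+1}$, a cocycle $\alpha_j\in C^j(M_j)$ has a unique lift to $C^j(N_j)$.
Its image $\alpha_{j+1}\in C^{j+1}(M_{j+1})$ under the connecting map is $\delta$ of this lift.
The faces of the tuple $(e_1,\ldots,e_{j+1})$ arise by dropping the first entry, adding two neighbouring entries, or dropping the last entry.
Only the last face spans $W_j$, since all others involve $e_{j+1}$.
Hence $\alpha_{j+1}(e_1,\ldots,e_{j+1})=\alpha_j(e_1,\ldots,e_j)$, and so $\alpha_k\neq0$.
Since $C^{k-1}(M_k)=0$, the cocycle $\alpha_k$, which represents $\phi$, is not a coboundary.
\end{proof}

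\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d\coloneqq n+1+k$ and $K\coloneqq K(G,n+2)$, and let $\phi:K\to K(M_k,d)$ be as in Lemma~\ref{lem:class}.
In the context $x:K$, consider
\[
 A_x\defeq(\pt=x),\qquad B_x\defeq(\phi(\pt)=\phi(x)),\qquad f_x\defeq\ap_\phi:A_x\to B_x .
\]
The type $B_x$ is an $(n+k)$-type, and $\trunc n{A_x}$ is contractible.
A global element of $\prd{x:K}\Ext_n(f_x)$ would thus give one of $\prd{x:K}B_x$, that is, a null-homotopy of $\phi$.
So there is no such element.

Assume that a term as in the statement exists.
It gives types $E_x$ of shape $\sigma$ with maps $E_x\to\Ext_n(f_x)$.
By Lemma~\ref{lem:closure}(i), the closed type $\prd{x:K}E_x$ has shape $\sigma$ over a frame with index type $\sm{x:K}A_x$.
This index type is contractible, and at its centre the frame is $(G,K(M_k,d-1))$.
The type of shapes is interpreted by the constant functor on the set of shapes, as the inclusion of constant functors preserves limits and colimits.
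We can thus regard $\sigma$ as an external shape.

We reach a contradiction by showing that a closed type which has shape $\sigma$ over this frame has a global element, by induction on $\sigma$.
This is clear for $\varepsilon$.
For a letter $[j,r]$, we have to find a path between two points of the space
\[
 \Map\big(G^r,\Omega^{j-1}K(M_k,d-1)\big)\ \simeq\ \prod\nolimits_{v\in V^r}\Omega^{j-1}K\big(M_k(\langle v\rangle),d-1\big).
\]
If $j\neq d$, this space is connected.
If $j=d$, then $r<k$ by assumption, so no tuple $v$ spans $V$ and the space is contractible.
For a sequence, we start with the element of $S_0$ and use the induction hypothesis repeatedly to choose a global element of the next fibre.
As $\N$ is a countable coproduct of copies of the terminal object, these choices form a global element of $\lim S$.
\end{proof}

\section{A Sample Application: Set-Based $2$-Groupoids}\label{sec:application}

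Following~\cite[Sec.~5]{CKV}, a \emph{set-based representation} of a type $A$ is a family $A_1:\trunc0A\to\UU$ together with equivalences $A_1(\bproj a)\simeq(a=a)$ for all $a:A$.
It is shown there that a $1$-type has such a representation if its loops commute.
For $2$-types, we can now describe all representations.

\begin{definition}
A \emph{multiplicative braiding} on $A$ consists of paths $\beta_{p,z}:p\cdot z=z\cdot p$, for all $a:A$ and $p,z:a=a$, together with proofs, for all $a$, $p$, $q$ and $z$, that $\beta_{p\cdot q,z}$ is equal to the composite
\[
 (p\cdot q)\cdot z=p\cdot(q\cdot z)=p\cdot(z\cdot q)=(p\cdot z)\cdot q=(z\cdot p)\cdot q=z\cdot(p\cdot q)
\]
formed from $\beta_{q,z}$, $\beta_{p,z}$ and associativity.
\end{definition}

\begin{theorem}
For a $2$-type $A$, the type of set-based representations is equivalent to the type of multiplicative braidings.
\end{theorem}

\begin{proof}
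The family $\omega(a)\defeq(a=a)$ takes values in the universe of $1$-types, which is a $2$-type~\cite[Thm.~7.1.11]{HoTT}.
Being a $1$-type is a proposition, so every representation takes values there as well.
By univalence and Corollary~\ref{cor:mult}, the type of representations is $\Ext_0(\omega)\simeq\prd{a:A}\Mult_0(\omega,a)$.

By univalence again, $c(p):\refl=\ap_\omega(p)$ corresponds to a homotopy $\gamma_p:\prd{z}z=p_*z$.
Let $\mu:q_*p_*z=(p\cdot q)_*z$ be the canonical path.
Path induction on $p$ shows that $p\triangleright c(q)$ corresponds to $z\mapsto\gamma_q(p_*z)\cdot\mu$.
Since $\gamma_q$ is natural, the second component of $\Mult_0(\omega,a)$ becomes
\begin{equation}\label{eq:hexagon}
 \prd{p,q,z}\ \gamma_q(z)\cdot\ap_{q_*}(\gamma_p(z))\cdot\mu=\gamma_{p\cdot q}(z).
\end{equation}

For $p:a=x$, $z:a=a$ and $z':x=x$, path induction and the unit law give an equivalence $\Psi_p:(z'=p_*z)\simeq(p\cdot z'=z\cdot p)$.
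For composable paths $p$ and $q$, and for $w:z'=p_*z$ and $w':z''=q_*z'$, we claim that $\Psi_{p\cdot q}(w'\cdot\ap_{q_*}(w)\cdot\mu)$ is the composite
\[
 (p\cdot q)\cdot z''=p\cdot(q\cdot z'')=p\cdot(z'\cdot q)=(p\cdot z')\cdot q=(z\cdot p)\cdot q=z\cdot(p\cdot q)
\]
formed from $\Psi_q(w')$ and $\Psi_p(w)$.
After path induction on $p$, $q$, $w$ and $w'$, both sides consist of unit and associativity laws.
They then make sense for an arbitrary path $z$, and path induction on $z$ proves the claim.
Thus $\beta_{p,z}\defeq\Psi_p(\gamma_p(z))$ turns~\eqref{eq:hexagon} into the condition on a multiplicative braiding.
\end{proof}

\section{The Big Picture: Internal and Optimal Conditions}\label{sec:conclusions}

Every case that is marked as unsolved in the table of~\cite[Fig.~2]{CKV} is covered by Theorem~\ref{thm:internal}, including the column $m\jdeq\infty$.
For $n\jdeq0$, that theorem uses $1,1,2,3,5,\ldots$ equations in dimensions $2,3,4,5,6,\ldots$.
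For general $n$, one finds the generalised Fibonacci numbers which also count the cells in Berger's model of $K(\mathbb Z/2,n+2)$~\cite{Berger}.
The family $A_x$ of Section~\ref{sec:lower} indicates why: for it, a solution of the system amounts to a null-homotopy of a map out of $K(G,n+2)$.

For finite $m$, Theorems~\ref{thm:short} and~\ref{thm:lower} determine the shortest system exactly.
It has one equation in each dimension from $n+2$ to $m+1$, with arities $1,\ldots,m-n$.
In this sense, leaving an $n$-truncation for an $m$-type costs the same as leaving a propositional truncation for an $(m-n-1)$-type.
The lower bound places no restriction on the terms $o$, but it does concern equations of the form~\eqref{eq:equation}.
It says nothing about conditions that quantify over other types, such as truncated path spaces.

One question remains open.
Theorem~\ref{thm:internal} is uniform in $n$ and $m$, but for $n\geq0$ its equations are not ordered by dimension, and their terms are constructed with the help of truncations.
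Theorem~\ref{thm:short} has neither drawback, but it gives one proof for each numeral $k$, because the sorting in Lemma~\ref{lem:merged} uses coherent functoriality in $A$.
For $n\jdeq-1$, Remark~\ref{rem:kraus} combines the advantages of both.
For $n\geq0$, we do not know whether types $C_k(f)$ as in Theorem~\ref{thm:short} can be defined for a variable $k:\N$.

\end{document}
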